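\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{problem}[theorem]{\indent\sc Problem}
\newtheorem{assumption}[theorem]{\indent\sc Assumption}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\dv}{div}
\begin{document}

\title[Kac--Moody Weyl group symmetry]{Rational varieties with Kac--Moody Weyl group symmetry and the degree growth of the Noumi--Yamada transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

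\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnote[0]{2020 \textit{Mathematics Subject Classification}. 14E07, 14L24, 17B67, 37F80, 39A36.}

\begin{abstract}
We give an exact formula for the degrees of the birational Weyl group transformations of Noumi and Yamada, for every generalized Cartan matrix and every nondegenerate polynomial realization with at most quadratic Poisson bracket. Their entropy is the logarithm of the spectral radius on the root lattice. For every symmetrizable Cartan matrix of infinite type and every $k\geq2$, we also construct a family of projective rational orbifolds on which the Weyl group acts by isomorphisms outside codimension $k$, and by reflections on divisor classes. Thus the Cremona actions of Coble, Dolgachev and Mukai have analogues for all these root systems. We compute the first and the last $k-1$ dynamical degrees of the new actions.
\end{abstract}

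\maketitle

\section{Introduction}

In 1916, Coble \cite{Co} studied the action of Cremona transformations on point sets in projective space. In modern terms, a Weyl group acts on a family of rational varieties by isomorphisms in codimension one, and on their divisor classes by reflections (see \cite{DO}). Mukai \cite{Mu} obtained such families for all T-shaped Dynkin diagrams, and Tsuda and Takenawa \cite{TT} for a class of comb-shaped diagrams. For surfaces, this geometry governs the discrete Painlev\'e equations \cite{Sak} and determines their degree growth \cite{Ta1}. Root systems of indefinite type give maps of positive entropy \cite{Ta2,Mc,PZ}.

From the side of B\"acklund transformations, Noumi and Yamada \cite{NY1,NY2} attached birational Weyl group actions to general Cartan matrices. Their actions are given by formulas, and no variety comes with them. They proved that the $\tau$-cocycle is polynomial, which bounds the degrees from above. To determine the degrees one must also control cancellations. This has been done for individual systems in low dimension by resolving singularities (see \cite{CT}). The following problem remains.

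\begin{problem}\label{P}
For a general Kac--Moody root system, determine the degree growth of the Noumi--Yamada transformations, and find projective rational varieties on which the Weyl group acts as in Coble's theory.
\end{problem}

In the present paper we solve both parts, the first for nondegenerate realizations and the second for all symmetrizable root systems of infinite type. For example, let $(u_{ij})$ be a skew-symmetric matrix whose nonzero entries are the edges of a connected simply laced diagram. The transformations of \cite{NY1} are
\begin{equation}\label{1}
s_i(\lambda_j)=\lambda_j-a_{ji}\lambda_i,\qquad s_i(f_j)=f_j+u_{ij}\frac{\lambda_i}{f_i}.
\end{equation}
We show that every element $w$ of the Weyl group has degree exactly
\begin{equation}\label{2}
\deg w=1+\hgt(\rho-w\rho).
\end{equation}

Section 2 states the results, and Section 3 describes the realizations to which they apply. The degree formula is proved in Section 4. We construct the varieties in Section 5 and prove their properties in Section 6.

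\section{Motivation and main results}

{\bf Notation.}

$\bullet$ $A=(a_{ij})$: an indecomposable generalized Cartan matrix of size $n\geq2$.

$\bullet$ $Q=\bigoplus\Z\alpha_i$, $\ Q_+=\sum\Z_{\geq0}\alpha_i$, $\ \hgt(\sum m_i\alpha_i)=\sum m_i$.

$\bullet$ $P=Q\oplus\bigoplus\Z\Lambda_i$, with $\langle\alpha_j,\alpha_i^\vee\rangle=a_{ij}$ and $\langle\Lambda_j,\alpha_i^\vee\rangle=\delta_{ij}$.

$\bullet$ $W$: the Weyl group, acting on $P$ by $s_i\mu=\mu-\langle\mu,\alpha_i^\vee\rangle\alpha_i$.

$\bullet$ $\rho=\sum\Lambda_i$, $\ b_w=\rho-w\rho$, $\ |w|=1+\hgt b_w$.

$\bullet$ $r(w)$: the spectral radius of $w$ on $Q$.

\vspace{0.1cm}
We recall that $\Lambda_i-w\Lambda_i\in Q_+$, that $\hgt b_w$ is at least the length $\ell(w)$, and that
\begin{equation}\label{3}
\mu-w\mu=\sum_i\langle\mu,\alpha_i^\vee\rangle(\Lambda_i-w\Lambda_i)\qquad(\mu\in P\otimes\Q).
\end{equation}
By \eqref{3}, the norm of $w$ on $Q$ is $O(|w|)$. Conversely, $b_{w^N}=\sum_{l<N}w^lb_w$. Hence
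\begin{equation}\label{4}
\lim_{N\to\infty}|w^N|^{1/N}=r(w).
\end{equation}

The table compares the earlier families with ours.
\begin{center}
\begin{tabular}{|c|c|c|}\hline
diagram & varieties & reference\\ \hline
$T_{2,p,q}$ & point blow-ups of a projective space & \cite{Co,DO}\\ \hline
$T_{p,q,r}$ & point blow-ups of products of projective spaces & \cite{Mu}\\ \hline
comb-shaped & blow-ups of $(\mathbb P^1)^N$ along subvarieties & \cite{TT}\\ \hline
symmetrizable & torus quotients of Hessenberg schemes & Theorem \ref{B}\\ \hline
\end{tabular}
\end{center}

We begin with the degrees. Let $R=\C[x_1,\dots,x_m]$ be a Poisson algebra, let $f_1,\dots,f_n\in R$, and put $\partial_i=\{f_i,\cdot\}$.

\begin{assumption}\label{As}
$(A1)$ Each $\{x_k,x_l\}$ has degree at most two.

$(A2)$ The $f_i$ are irreducible, and the $\partial_i$ are locally nilpotent.

$(A3)$ For $i\neq j$, we have $\partial_i^{1-a_{ij}}f_j=0$, and $f_i$ does not divide $\partial_i^{-a_{ij}}f_j$.
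\end{assumption}

Put $K=\C(\lambda_1,\dots,\lambda_n)$. Following \cite{NY2}, define involutions of $K(x)$ by
\begin{equation}\label{5}
s_i(\lambda_j)=\lambda_j-a_{ji}\lambda_i,\qquad s_i(g)=\exp\Big(\frac{\lambda_i}{f_i}\partial_i\Big)g\quad(g\in R).
\end{equation}
We use the same letter $w$ for a product of these involutions and for the corresponding element of $W$. Its degree is that of the Cremona map $(1:w(x_1):\dots:w(x_m))$ over $K$. Let $f_i^{l_i}$ be the least common denominator of the $s_i(x_k)$. By $(A3)$ we have $l_i\geq1$.

\begin{theorem}\label{A}
Under Assumption \ref{As}, put $\Lambda=\sum l_i\Lambda_i$ and write $\Lambda-w\Lambda=\sum m_j\alpha_j$. Then
$$\deg w=1+\sum_j m_j\deg f_j .$$
\end{theorem}

\begin{corollary}
The algebraic entropy $\lim N^{-1}\log\deg w^N$ equals $\log r(w)$. It vanishes for all $w$ if and only if $A$ is of finite or affine type.
\end{corollary}

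The first assertion follows from \eqref{3} and \eqref{4}. In finite or affine type all eigenvalues on $Q$ are roots of unity. In indefinite type, Coxeter elements have spectral radius greater than one by Ringel's theorem \cite{Ri}.

Next suppose that $A$ is symmetrizable. Let $\mathfrak g$ be its Kac--Moody algebra, with Cartan subalgebra $\mathfrak h$ and standard invariant form $(\,|\,)$ (see \cite{Ka}). We call $\lambda\in\mathfrak h$ \emph{regular} if no root vanishes on it, and we put $\lambda_i=(\alpha_i^\vee|\lambda)$.

\begin{theorem}\label{B}
Let $A$ be symmetrizable and not of finite type, and let $k\geq2$. There are complex projective rational varieties $X_\lambda$ of a common dimension $d$, indexed by the regular $\lambda\in\mathfrak h$ and satisfying $X_{c\lambda}=X_\lambda$ for $c\in\C^*$, with the following properties.
\begin{enumerate}
\item[(i)] $X_\lambda$ has only finite quotient singularities. The group $W$ acts by birational maps $w:X_\lambda\dashrightarrow X_{w\lambda}$, each an isomorphism between open sets whose complements have codimension at least $k$.
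\item[(ii)] There are identifications $\Cl(X_\lambda)\otimes\Q=P\otimes\Q$ under which $w_*$ is the given action of $w$ on $P$.
\item[(iii)] There is a class $H$, ample on every $X_\lambda$, for which
$$w_*(H^j)\cdot H^{d-j}\asymp|w|^j\qquad(1\leq j<k).$$
This holds uniformly in $w\in W$ if the $\lambda_i$ are algebraically independent over $\Q$. For any regular $\lambda$, it holds uniformly on the stabilizer of $\C\lambda$.
\end{enumerate}
The action is birational to the quotient of an action \eqref{5} by a torus.
\end{theorem}

\begin{corollary}
If $w$ has a regular eigenvector $\lambda$, then $w$ is a birational self-map of $X_\lambda$ which is an isomorphism outside codimension $k$. For $j<k$, its $j$-th and $(d-j)$-th dynamical degrees equal $r(w)^j$.
\end{corollary}

This follows from (iii), \eqref{4} and $r(w^{-1})=r(w)$. The hypothesis holds whenever $A$ is nonsingular and the characteristic polynomial of $w$ is irreducible over $\Q$. A Coxeter element of $E_{10}$ is an example, and there $r(w)$ is Lehmer's number.

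\begin{remark}
The nondivisibility in $(A3)$ cannot be dropped. Take $R=\C[f_1,f_2]$, $\{f_1,f_2\}=1$ and $a_{12}a_{21}>4$. Each $s_i$ adds a constant to $f_1f_2$, and the degrees grow at most linearly, although $r(s_1s_2)>1$. In Theorem \ref{B}, the dimension $d$ grows with $k$, and we do not determine the dynamical degrees with index between $k$ and $d-k$.
\end{remark}

\section{The systems of simply laced and symmetrizable types}

The system \eqref{1} is the case $R=\C[f_1,\dots,f_n]$, $\{f_i,f_j\}=u_{ij}$. Assumption \ref{As} holds with $l_i=\deg f_i=1$, so Theorem \ref{A} gives \eqref{2}. Suppose that the diagram is affine, with Coxeter number $c$, and let $t_\xi$ be the translation by an element $\xi$ of the finite root lattice. The translation formula \cite[(6.5.2)]{Ka} then gives
$$\deg t_\xi^N=1+\tfrac12c^2(\xi|\xi)N^2 .$$

Now let $A$ be symmetrizable, with Chevalley generators $e_{\pm i}$. For $h\geq\max(1-a_{ij})$, put
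$$E=\bigoplus_{1\leq\hgt\beta\leq h}\mathfrak g_\beta .$$
The invariant form identifies $E^*$ with the quotient of $\mathfrak n_-$ by the root spaces of height less than $-h$. Give $R=\C[E]$ the bracket $\{y,y'\}=-[y,y']$, and put $f_i(x)=(e_{-i}|x)$. Assumption \ref{As} follows from the Serre relations and from $(\operatorname{ad}e_{-i})^{-a_{ij}}e_{-j}\neq0$. As in \cite{NY2}, the transformation \eqref{5} is induced by the map $x\mapsto x'$ defined by
\begin{equation}\label{6}
\Ad(\gamma_i)(\lambda+x)=s_i\lambda+x',\qquad\gamma_i=\exp\Big(\frac{\lambda_i}{f_i(x)}e_{-i}\Big).
\end{equation}
It commutes with the torus $T=\operatorname{Hom}(Q,\C^*)$. The varieties $X_\lambda$ will be models of $E/T$.

\section{Proof of Theorem \ref{A}}

We add one divisor at infinity for each simple reflection. For Painlev\'e systems, such divisors are supplied by the holomorphy charts of \cite{ST,Sas}. We describe them by the valuations
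$$\varepsilon_i=\ord_{f_i}\circ s_i\quad(1\leq i\leq n),\qquad\varepsilon_\infty=-\deg$$
of $K(x)$. Automorphisms act on valuations by $w\nu=\nu\circ w^{-1}$.

Put $\delta_i=f_i^{-1}\partial_i$ and $T_i(c)=\exp(c\delta_i)$ for $c\in K$. This is a Poisson automorphism of $K[x,f_i^{-1}]$. We have $s_i=T_i(\lambda_i)\sigma_i$, where $\sigma_i$ acts on the parameters only.

\begin{lemma}\label{hol}
We have $s_j\varepsilon_\infty=\varepsilon_\infty$, and $s_j\varepsilon_i=\varepsilon_i$ for $j\neq i$.
\end{lemma}

\begin{proof}
By $(A1)$, neither $T_j(c)$ nor its inverse raises degrees. This gives the first assertion. For the second, we must show that $s_is_js_i$ preserves $\ord_{f_i}$. Put
$$a=-a_{ij},\qquad y=\sigma_i(\lambda_j),\qquad c=ay-\lambda_i .$$
Then $K=K_0(y)$, where $K_0$ is generated by $c$ and the $\lambda_l$ with $l\neq i,j$, and
$$s_is_js_i=\Phi\,\sigma_i\sigma_j\sigma_i,\qquad\Phi=T_i(ay-c)\,T_j(y)\,T_i(c).$$
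The $\sigma_l$ preserve $\ord_{f_i}$, so we need only consider $\Phi$. It extends to a continuous automorphism of $K_0(x)[[y]]$ which is the identity modulo $y$. Since $a\delta_i+\delta_j=\{\log(f_i^af_j),\cdot\}$, every $g\in K_0(x)$ satisfies
\begin{equation}\label{7}
\frac{\partial}{\partial y}\Phi(g)=\frac{\{u,\Phi(g)\}}{u},\qquad
u=T_i(ay-c)(f_i^af_j)=\sum_{l=0}^a\frac{(ay-c)^l}{l!}f_i^{a-l}\partial_i^lf_j .
\end{equation}

Let $\mathcal O$ be the localization of $K_0[x]$ at $(f_i)$. By $(A3)$, $u$ is a unit of $\mathcal O[[y]]$, and $f_i$ divides $\{u,f_i\}$. Thus $u^{-1}\{u,\cdot\}$ preserves every ideal $f_i^l\mathcal O[[y]]$. Solving \eqref{7} order by order in $y$, we see that $\Phi$ maps each of these ideals into itself. The map is onto because it is the identity modulo $y$. Hence $\Phi$ preserves the $f_i$-adic valuation of the fraction field of $\mathcal O[[y]]$, which restricts to $\ord_{f_i}$ on $K(x)$.
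\end{proof}

Let $\mathcal P$ consist of $\varepsilon_1,\dots,\varepsilon_n,\varepsilon_\infty$ and the valuations $\ord_\varphi$ for the primes $\varphi$ of $K[x]$. By $(A3)$,
\begin{equation}\label{8}
\varepsilon_i(f_i)=1,\qquad\varepsilon_j(f_i)=a_{ji}\quad(j\neq i).
\end{equation}
Since every vertex of the diagram has a neighbour, all these valuations are distinct. The involution $s_i$ exchanges $\varepsilon_i$ and $\ord_{f_i}$. It permutes the other primes, because it is an automorphism of $K[x,f_i^{-1}]$. By Lemma \ref{hol}, it therefore permutes $\mathcal P$.

It follows that $s_i$ acts on the quotient $C$ of the free abelian group on $\mathcal P$ by the principal divisors $\sum_\nu\nu(g)\nu$. The group $C$ is free with basis $\varepsilon_1,\dots,\varepsilon_n,\varepsilon_\infty$, and the coefficient of $\varepsilon_\infty$ in the class of $\ord_\varphi$ is $\deg\varphi$. By \eqref{8}, the homomorphism
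$$P\to C,\qquad\Lambda_i\mapsto\varepsilon_i,\qquad\alpha_i\mapsto\sum_ja_{ji}\varepsilon_j-(\deg f_i)\varepsilon_\infty$$
commutes with the simple reflections.

Write $\Lambda_i-w\Lambda_i=\sum_jm_{ij}\alpha_j$. The coefficient of $\varepsilon_\infty$ in the class of $w\varepsilon_i$ is then $\sum_jm_{ij}\deg f_j$. If this number is positive, then $w\varepsilon_i=\ord_{\varphi_i}$ for a prime $\varphi_i$ of that degree. Otherwise $w\varepsilon_i=\varepsilon_i$, and we put $\varphi_i=1$. The primes which occur are distinct, since the $\varepsilon_i$ are.

For any prime $\varphi$, we have $\ord_\varphi(w(x_k))=(w^{-1}\ord_\varphi)(x_k)$. Hence the least common denominator of the $w(x_k)$ is exactly $\prod\varphi_i^{l_i}$. Moreover $\varepsilon_\infty(w(x_k))=-1$. Therefore $\deg w=1+\sum l_i\deg\varphi_i$, which is the asserted formula. \qed

\section{Construction of the varieties}

From now on $A$ is symmetrizable and not of finite type. Choose $h$ so that
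\begin{equation}\label{9}
\hgt(v\alpha_i)\leq h\qquad\text{for all $i$ and all $v\in W$ with }\ell(v)<k,
\end{equation}
and define $E$ as in Section 3. We first embed $E$ in a scheme on which the Weyl group acts without indeterminacy, up to $T$. This scheme is a Kac--Moody analogue of the regular semisimple Hessenberg varieties of \cite{DPS}. The matrix coefficients used below are those of \cite{NY2}, and the quadratic relations among them are those of Kostant and Peterson--Kac \cite{PK}.

Let $V$ be the integrable irreducible module of highest weight $\rho$, with highest vector $\xi_0$ and dual covector $\xi_0^*$. Let $U$ be the pro-unipotent group of $\mathfrak n_+$. Fix a regular $\lambda$. For $x\in E$, induction on height gives a unique $g\in U$ with $\Ad(g)\lambda=\lambda+x$. Put
$$p_{\lambda,x}=\xi_0^*\circ g\in V^* .$$
For $\xi\in V_{\rho-\beta}$, the function $x\mapsto p_{\lambda,x}(\xi)$ is a polynomial of $T$-weight $\beta$. Let $S$ be the image of
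$$\operatorname{Sym}V\to\C[E][z],\qquad\xi\mapsto p_{\lambda,x}(\xi)z .$$
This domain is graded by the degree in $z$ and by $Q$. Put $Y_\lambda=\operatorname{Proj}S$. It is an integral separated scheme with an action of $T$. Clearly $Y_{c\lambda}=Y_\lambda$.

Let $\dot w$ denote a lift of $w$ to the Tits group, acting on $V$, and put $\xi_w=\dot w\xi_0$. As an element of $S$, it has weight $b_w$.

\begin{lemma}\label{chart}
We have $\dot wY_\lambda=Y_{w\lambda}$. The open set $E_u=\{\xi_u\neq0\}$ of $Y_\lambda$ is isomorphic to $E$, and its coordinates have weights $u\beta$, where $\beta$ runs over the roots of $E$.
\end{lemma}

\begin{proof}
For $y\in\mathfrak g_\beta$ and $y'\in\mathfrak g_{-\beta}$, we have $\xi_0^*(yy'\xi_0)=(y|y')(\rho|\beta)$, and $(\rho|\beta)>0$. Thus $y\mapsto\xi_0^*\circ y$ is injective on $\mathfrak g_\beta$. By induction on height, the components of $\log g$ are polynomials in the $p_{\lambda,x}(\xi)$. So are the components of $x$. Hence $E_1=E$.

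Write $g=g'\exp(be_i)$, where $g'$ lies in the unipotent radical of the $i$-th minimal parabolic subgroup. Comparing coefficients of $e_i$ gives $b=-f_i(x)/\lambda_i$. For $b\neq0$ we have $\gamma_i=\exp(-b^{-1}e_{-i})$, and
$$n_i=\exp(be_i)\,\gamma_i\exp(be_i)$$
acts on $V$ as $\dot s_i$ times an element of $T$ and a scalar. The element
$$\gamma_i\,g\,n_i^{-1}=(\gamma_ig'\gamma_i^{-1})\exp(-be_i)$$
lies in $U$, and by \eqref{6} it carries $s_i\lambda$ to $s_i\lambda+x'$. Since $\xi_0^*\circ\gamma_i=\xi_0^*$, we obtain
\begin{equation}\label{10}
p_{s_i\lambda,x'}=p_{\lambda,x}\circ n_i^{-1}.
\end{equation}
The map $x\mapsto x'$ is birational, so $\dot s_iY_\lambda=Y_{s_i\lambda}$. Finally, $E_u$ is the image under $\dot u$ of the chart $E_1$ of $Y_{u^{-1}\lambda}$.
\end{proof}

\begin{lemma}\label{ext}
Let $p:V\to L$ represent a point of $Y_\lambda$ over a field $L$, and let $\nu$ be a real valuation of $L$, trivial on $\C$. Put $\psi(\beta)=\min\nu(p(V_{\rho-\beta}))$. If $\eta$ is a real linear form on $Q$ and $\psi+\eta$ attains its minimum on a finite nonempty set, then that set contains some $b_u$.
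\end{lemma}

\begin{proof}
The Casimir tensor $\Omega$ acts on $V\otimes V$ and commutes with $U$. Hence $(p\otimes p)\circ\Omega=(\rho|\rho)\,p\otimes p$. Evaluate this on $\xi\otimes\xi$ with $\xi\in V_{\rho-\beta}$. It expresses
$$\big((\rho|\rho)-(\rho-\beta|\rho-\beta)\big)\,p(\xi)^2$$
as a finite sum of products $p(\xi')p(\xi'')$, where $\xi'\in V_{\rho-\beta+\gamma}$, $\xi''\in V_{\rho-\beta-\gamma}$, and $\gamma$ is a root. The scalar factor vanishes only if $\rho-\beta\in W\rho$, by \cite[Proposition 11.4]{Ka}. So a minimizing $\beta$ which is not of the form $b_u$ is the midpoint of two other minimizing points. Every extreme point of the minimizing set therefore has the required form.
\end{proof}

For a point $y\in Y_\lambda$, not necessarily closed, let $\wt(y)\subset Q_+$ be the set of $\beta$ such that some element of $V_{\rho-\beta}$ is nonzero at $y$. Lemma \ref{ext}, with the trivial valuation, shows that the height attains its minimum on $\wt(y)$ at some $b_u$. Thus the charts $E_u$ cover $Y_\lambda$, and $Y_\lambda$ is smooth.

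For $y\in E_u$, let $C_u(y)$ be the polyhedral cone spanned by the weights of the coordinates which are nonzero at $y$. These coordinates and the ratios $\xi/\xi_u$ are polynomials in one another. Hence $C_u(y)$ is also the cone spanned by $\wt(y)-b_u$.

By \cite[Theorem 4.3]{Ka}, there is $\delta\in Q$ with positive coordinates and $\langle\delta,\alpha_i^\vee\rangle\leq0$ for all $i$. Take for $\theta$ a general rational point close to a large multiple of $\delta$. Then:
\begin{enumerate}
\item[(a)] $\mu=\rho-\theta$ is strictly dominant;
\item[(b)] $\theta-b_v$ has positive coordinates whenever $\ell(v)<k$;
\item[(c)] for each of the finitely many $u$ with $\hgt b_u\leq\hgt\theta$, the vector $\theta-b_u$ lies in no proper subspace spanned by weights of coordinates of $E_u$.
\end{enumerate}
Let $S^\theta\subset S$ be the sum over $N$ of the components of degree $N$ and weight $N\theta$. We define
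$$X_\lambda=\operatorname{Proj}S^\theta .$$
Since $Y_\lambda$ is not of finite type, the projectivity of this quotient requires proof.

\section{Proof of Theorem \ref{B}}

Write $Y=Y_\lambda$ and $X=X_\lambda$.

\vspace{0.1cm}
{\bf Step 1}: {\it The following conditions on $y\in Y$ are equivalent.}
\begin{enumerate}
\item[$(1)$] $\theta$ is interior to the convex hull of $\wt(y)$.
\item[$(2)$] Some element of $S^\theta$ of positive degree is nonzero at $y$.
\item[$(3)$] $\theta-b_u\in C_u(y)$ for every chart $E_u$ containing $y$.
\end{enumerate}

A rational convex combination gives $(1)\Rightarrow(2)$. Division by a power of $\xi_u$ gives $(2)\Rightarrow(3)$. Suppose that $(1)$ fails, and choose $\eta\neq0$ with $\eta\geq\eta(\theta)$ on $\wt(y)$. For $\epsilon>0$, Lemma \ref{ext} shows that $\eta_\epsilon=\eta+\epsilon\hgt$ attains its minimum on $\wt(y)$ at some $b_u$. Then $\eta_\epsilon\geq0$ on $C_u(y)$.

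If $\hgt b_u>\hgt\theta$ for some $\epsilon$, then $\eta_\epsilon(\theta-b_u)<0$, and $(3)$ fails. Otherwise a single $u$ occurs for a sequence $\epsilon\to0$. In the limit, $\eta\geq0$ on $C_u(y)$ and $\eta(\theta-b_u)\leq0$. Thus $\theta-b_u$ is not interior to $C_u(y)$, and by (c) it is not in $C_u(y)$.

We denote the open set of points satisfying these conditions by $Y^s$.

\vspace{0.1cm}
{\bf Step 2}: {\it The complement of $Y^s$ has codimension at least $k$.}

We first note a property of any linear form $\zeta$ on $Q$:
\begin{itemize}
\item[$(*)$] either $\zeta$ is negative on $k$ distinct roots of $E$, or $\zeta\circ v\geq0$ on $Q_+$ for some $v$ with $\ell(v)<k$.
\end{itemize}
Indeed, start with $v=1$, and replace $v$ by $vs_i$ as long as $\zeta(v\alpha_i)<0$ for some $i$. Inductively, $\zeta$ is negative on every positive root $\beta$ with $v^{-1}\beta<0$. Hence each new root $v\alpha_i$ is positive and differs from the earlier ones. The first $k$ of them are roots of $E$ by \eqref{9}.

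Now suppose that $y\notin Y^s$ has codimension less than $k$. By Step 1, there are a chart $E_u\ni y$ and a form $\eta$ with $\eta\geq0$ on $C_u(y)$ and $\eta(\theta-b_u)<0$. Every coordinate of $E_u$ whose weight is negative for $\eta$ vanishes at $y$, so there are fewer than $k$ such coordinates. By $(*)$, we have $\eta\circ uv\geq0$ on $Q_+$ for some $v$ with $\ell(v)<k$. However,
$$(uv)^{-1}(\theta-b_u)=\big(\mu-(uv)^{-1}\mu\big)+\big(\theta-b_{v^{-1}}\big)$$
has positive coordinates, by \eqref{3}, (a) and (b). This contradicts $\eta(\theta-b_u)<0$.

\vspace{0.1cm}
{\bf Step 3}: {\it $X$ is quasi-projective and is the geometric quotient $Y^s/T$.}

For $y\in Y^s$, the minimum of the height on $\wt(y)$ is at most $\hgt\theta$. Hence $Y^s$ lies in finitely many charts and is of finite type. It is covered by finitely many affine sets $\{s\neq0\}$ with $s\in S^\theta$, and their quotients by $T$ cover $X$. So $X$ is quasi-projective. By $(1)$, all stabilizers in $Y^s$ are finite. Thus the quotient is geometric and has only finite quotient singularities. Its function field is $\C(E)^T$, which is purely transcendental, of degree $d=\dim E-n$.

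\vspace{0.1cm}
{\bf Step 4}: {\it $X$ is projective.}

It suffices to show that every divisorial valuation of $\C(X)$ has a centre on $X$. Extend such a valuation to a real valuation $\nu$ of $\C(E)$, and define $\psi$ as in Lemma \ref{ext}, using the generic point $p=p_{\lambda,x}$. A polynomial of weight $\beta$ has degree at most $\hgt\beta$, so $\psi\geq-c\hgt$ for some constant $c$.

By Step 2, the generic point lies in $Y^s$. Thus $\theta$ is interior to the domain of the convex envelope of $\psi$. A supporting hyperplane at $\theta$ gives a linear form $\eta$ and a number $M$ such that
\begin{itemize}
\item $\psi+\eta\geq M$;
\item there are finite rational convex combinations with barycentre $\theta$ on which the mean of $\psi+\eta$ is arbitrarily close to $M$.
\end{itemize}
For $\epsilon>0$, the function $\psi+\eta+\epsilon\hgt$ attains its minimum at some $b_u$, by Lemma \ref{ext}. Averaging gives
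$$(\psi+\eta)(b_u)+\epsilon\hgt b_u\leq M+\epsilon\hgt\theta .$$
In particular $\hgt b_u\leq\hgt\theta$, so only finitely many $u$ occur. Letting $\epsilon\to0$, we find $u$ with $(\psi+\eta)(b_u)=M$.

Define a valuation $\nu'$ of $\C(E)$ by
$$\nu'\Big(\sum_\beta g_\beta\Big)=\min_\beta\big(\nu(g_\beta)+\eta(\beta)\big),$$
where $g_\beta\in\C[E]$ has weight $\beta$. It agrees with $\nu$ on $\C(X)$. It is nonnegative on all ratios $\xi/\xi_u$, so it has a centre $y\in E_u$. We check condition $(3)$ for $y$.

Let $E_v$ be any chart containing $y$, so that $\nu'(\xi_v/\xi_u)=0$. For every $\epsilon>0$, the convex combinations above give $s\in S^\theta$ of some degree $N>0$ with $\nu'(s/\xi_v^N)\leq\epsilon N$. The function $s/\xi_v^N$ is a polynomial of weight $N(\theta-b_v)$ in the coordinates of $E_v$. One of its monomials has value at most $\epsilon N$. The coordinates vanishing at $y$ have fixed positive values, so their exponents in this monomial are $O(\epsilon N)$. Hence $\theta-b_v$ is within $O(\epsilon)$ of the closed cone $C_v(y)$, and so belongs to it. Thus $y\in Y^s$, and its image in $X$ is the required centre.

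\vspace{0.1cm}
{\bf Step 5}: {\it Proof of {\rm(i)} and {\rm(ii)}.}

The isomorphisms $\dot w:Y_\lambda\to Y_{w\lambda}$ normalize $T$ and satisfy the relations of $W$ modulo $T$. With Steps 2--4, this proves (i). By \eqref{10}, the induced action on $\C(E)^T$ is that of \eqref{6}.

Let $y$ have codimension one, and let $b_u$ minimize the height on $\wt(y)$. The coordinates of $E_u$ with negative weight vanish at $y$. If $\ell(u)\geq2$, there are at least two of them by \eqref{9}. So $\ell(u)\leq1$. On $E_1$, the ratio $\xi_{s_i}/\xi_1$ is a nonzero multiple of $f_i$. Applying $\dot s_i$, we see that $E_{s_i}\setminus E_1$ is a coordinate hyperplane. Let $D_i$ be its closure. Then $D_1,\dots,D_n$ are all the prime divisors outside $E_1$, and $\dv\xi_1=\sum D_i$.

The reflection $s_j$ permutes the positive roots other than $\alpha_j$. Hence $D_j$ is the only prime divisor at whose generic point every element of $\wt(y)$ has a positive coefficient of $\alpha_j$. For $i\neq j$, this property is preserved by $\dot s_i$. Therefore
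\begin{equation}\label{11}
\dot s_iD_j=D_j\quad(j\neq i),\qquad\dot s_iD_i=D_i+\dv(\xi_{s_i}/\xi_1).
\end{equation}

By Steps 2 and 3, $\Cl(X)\otimes\Q$ is the space of $T$-invariant $\Q$-divisors on $Y$ modulo divisors of invariant functions. Let $\chi_\beta$ be the class of the divisor of a rational function of weight $\beta$. Since $E_1$ is an affine space, the $D_i$ and the $\chi_{\alpha_i}$ form a basis. We have $w_*\chi_\beta=\chi_{w\beta}$. By \eqref{11}, the identification $D_i=\Lambda_i$, $\chi_\beta=-\beta$ proves (ii).

\vspace{0.1cm}
{\bf Step 6}: {\it Proof of {\rm(iii)}.}

The polarization of $\operatorname{Proj}S^\theta$ is $H=\sum D_i+\chi_\theta$, which corresponds to $\mu$. By (ii),
$$w_*H=\sum D_i+\chi_{\theta_w},\qquad\theta_w=\theta+\mu-w\mu .$$
By \eqref{3} and (a), we have $\|\theta_w\|\asymp|w|$. Let $j<k$. By (i), the effective cycle class $w_*(H^j)$ equals $(w_*H)^j$, since the two agree outside a closed set of codimension greater than $j$.

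We may regard this as an effective class on the fixed variety $X_\lambda$. This is immediate if $w\lambda\in\C\lambda$. If the $\lambda_i$ are algebraically independent, we use an automorphism of $\C$ carrying the parameters of $w\lambda$ to those of $\lambda$; the construction is defined over $\Q(\lambda_1,\dots,\lambda_n)$. The upper bound $(w_*H)^j\cdot H^{d-j}=O(|w|^j)$ is now clear.

For the lower bound, recall that on a fixed projective orbifold the norm of the cohomology class of an effective cycle is at most a constant times its degree, by Wirtinger's inequality. Restrict to $X^\circ=(E_1\cap Y^s)/T$. By Step 2,
$$H^{2j}(X^\circ,\Q)=H_T^{2j}(E_1,\Q)=\operatorname{Sym}^j(Q\otimes\Q).$$
The class $(w_*H)^j$ restricts to $\theta_w^j$, whose norm is comparable to $|w|^j$. This gives the lower bound and completes the proof of Theorem \ref{B}. \qed

\end{document}
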